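\documentclass[final]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ex}{\mathfrak{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{exa}{Example}

\begin{document}

\title{Fractional Mean Curvature Flow in a Rough Incompressible Field:\\
Comparison Beyond Lipschitz Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
\noindent\textsc{Abstract.}
We prove a comparison principle for the level set equation of fronts which move by fractional
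mean curvature of order $s\in(0,1)$ and are carried by a non-Lipschitz velocity field. The field
is $\alpha$-H\"older continuous in space, with $\alpha>(1-s)/2$, and its divergence is bounded
from below. The level set flow then exists, is unique and propagates Lipschitz bounds, past
singularities and in every dimension. Comparison fails if one removes either the curvature or the
bound on the divergence. The proof doubles the variables with a distance which is built from the
history of the front.
\end{quote}

\section*{Introduction}

We study fronts $\partial E_t\subset\R^n$ with outer normal $\nu$ and normal velocity
\begin{equation}\label{eq:law}
-H_{E_t}(x)+b(t,x)\cdot\nu+f(t,x),\qquad
H_E(x)=\mathrm{p.v.}\int(\un_{E^c}-\un_E)(x+z)K(z)\,dz .
\end{equation}
The model kernel is $K(z)=|z|^{-n-s}$ with $0<s<1$, and $H_E$ is then the fractional mean
curvature. The field $b$ is the velocity of the surrounding medium and $f$ is a driving force.

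Motion by fractional curvature arises in dislocation dynamics and as the limit of long-range
threshold dynamics \cite{cs}. Its level set theory is due to Imbert \cite{imbert}, who relies on
\cite{slepcev,bi} and allows a Lipschitz driving force. Chambolle, Morini and Ponsiglione
\cite{cmp} treat general translation invariant curvatures, and forces depending on time are
considered in \cite{cnr,dg}. In these works, as in the local theory \cite{ggis}, the velocity is
at least Lipschitz continuous in $x$. Indeed, the doubling of variables produces the term
$(b(y)-b(x))\cdot(y-x)$, and one needs it to be of order $|x-y|^2$.

The velocity of a fluid is often less regular, but it is usually incompressible. For the
classical mean curvature, Liu, Sato and Tonegawa \cite{lst} and Takasao and Tonegawa \cite{tt}
construct Brakke flows with a Sobolev transport term, and Takasao \cite{takasao} solves the
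problem for graphs for short times. It is pointed out in \cite{tt} that an irregular field
destroys the ordering of fronts in general. Section~9.1 of that paper gives a compressible example
of non-uniqueness and asks how generic uniqueness is with respect to the initial front and the
field. For the fractional flow, we know of no comparison result for H\"older fields.
\medskip

We show here that, for the fractional flow, incompressibility restores uniqueness well below the
Lipschitz threshold. \emph{If $b$ is $\alpha$-H\"older continuous in $x$ with $\alpha>(1-s)/2$, and
if $\dv b$ is bounded from below, then the level set equation of \eqref{eq:law} satisfies the
comparison principle} (Theorem~\ref{thm:comp}). It is therefore well posed for all compact fronts
and all times (Theorem~\ref{thm:wp}), and disjoint fronts approach each other at most
exponentially fast (Corollary~\ref{cor:avoid}). The exponent $\alpha=1/2$ is allowed for every
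$s$. No derivative of $b$ other than its divergence is needed, in contrast with the
DiPerna--Lions theory \cite{dl}, and trajectories of $b$ may merge. We do not settle the range
$\alpha\le(1-s)/2$.

Here is the formal reason for the result. The small gap $\gamma$ between two smooth fronts evolves
according to
\[
\dot\gamma+\cA\gamma=(M+\nu\cdot Db\,\nu+\nu\cdot\nabla f)\,\gamma .
\]
The operator $\cA$ is a diffusion of order $1+s$ along the front, and $M\ge0$ is a nonlocal
analogue of the squared second fundamental form. The rough term $\nu\cdot Db\,\nu$ equals
$\dv b$ minus the tangential divergence of $b$, and $\cA$ averages out tangential derivatives. To
turn this into a proof, one has to face three facts.
\begin{itemize}
\item The fronts are level sets, with no regularity and no bound on their area.
\item The averaging takes place along the front, which is one of the unknowns.
\item The maximum principle gives information at a single point and a single time.
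\end{itemize}
We measure the gap with a norm which depends on $(t,x)$. Its support function contains a
corrector, obtained by solving fractional heat equations on hyperplanes, with sources carried by
the front at earlier times. At a point of closest approach we show that the front is flat at all
scales, with an error controlled by $M$ (Lemma~\ref{lem:flat}). The good term $M$ then pays for
all the errors made by the corrector.

Several ingredients are borrowed. Removing a rough drift with a corrector goes back to Zvonkin
\cite{zvonkin}, and correcting test-functions to Evans \cite{evans}. Distances with a variable
radius appear in Caffarelli \cite{caff}. We evaluate the nonlocal term on the solution itself,
and we compare two nonlocal terms by pairing their jumps, as Barles and Imbert do for
L\'evy--It\^o operators \cite[Proposition~2 and Section~5]{bi}. Flatness is deduced from a
comparison with translates by Cinti, Serra and Valdinoci \cite{csv}, for stable nonlocal minimal
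surfaces. Following the drift at each scale is as in Silvestre \cite{silvestre}.
\medskip

Section~\ref{sec:def} contains the assumptions and the notion of solution, and
Section~\ref{sec:ex} gives examples and counterexamples. Section~\ref{sec:stab} deals with
stability and with Lipschitz fields. The main estimate is proved in Section~\ref{sec:key}. We
deduce comparison and well-posedness from it in Section~\ref{sec:comp}.

\medskip\noindent\textbf{Notation.}
We fix $n\ge2$, $T>0$, $s\in(0,1)$ and we set $\sigma=1+s$. The unit sphere is $\Sp$, the open
ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Integrals over the hyperplane
$\nu^\perp$ refer to the $(n-1)$-dimensional measure. If $E\subset[0,T)\times\R^n$, then $E_t$ is
its section at time $t$. We write $\rho_\eps$ for a standard radial mollifier supported in
$B_\eps$. Convolutions and the symbols $\nabla$, $D$ act in space.

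\section{Fractional curvature and viscosity solutions}\label{sec:def}

\subsection{Assumptions}

The functions $b:[0,T]\times\R^n\to\R^n$ and $f:[0,T]\times\R^n\to\R$ are always bounded and
continuous, and (K) and (F) below are always in force.
\medskip

\noindent\textsc{Assumption (K).} The kernel $K$ is positive, even and smooth on
$\R^n\setminus\{0\}$, and it is homogeneous of degree $-n-s$.
\medskip

\noindent\textsc{Assumption (F).} There is $\Lambda>0$ such that $|f|\le\Lambda$ and
$|f(t,x)-f(t,y)|\le\Lambda|x-y|$.
\medskip

\noindent\textsc{Assumption (B).} There is $\alpha\in(\frac{1-s}2,1]$ such that, for all $t,x,y$,
\[
|b(t,x)|\le\Lambda,\qquad |b(t,x)-b(t,y)|\le\Lambda|x-y|^\alpha,\qquad
\dv b(t,\cdot)\ge-\Lambda\ \text{ in }\mathcal D'(\R^n).
\]

\subsection{Definition of solutions}

For $p\neq0$ and a measurable set $A$, we put $\Pi_p=\{z:z\cdot p<0\}$ and
\[
\cH(p,A)=2|p|\int(\un_{\Pi_p}-\un_A)K\,dz,\qquad \cH(0,A)=0 .
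\]
If $E$ is smooth with outer normal $\nu$ at $x$, then $\cH(\nu,E-x)=H_E(x)$. The quantity
$\cH(p,A)$ is nonincreasing in $A$, and $\cH(-p,A^c)=-\cH(p,A)$. Suppose that
\begin{equation}\label{eq:ext}
A\cap B_r\subset\{z: z\cdot p\le\kappa|z|^2\}.
\end{equation}
In polar coordinates one finds
\begin{equation}\label{eq:neg}
|p|\int_{(A\setminus\Pi_p)\cap B_\tau}K\le C\kappa\tau^{1-s}\quad(0<\tau\le r),\qquad
\int_{B_\tau^c}K= C\tau^{-s}.
\end{equation}
Hence $\cH(p,A)$ is well defined in $(-\infty,+\infty]$.

\begin{lem}\label{lem:lsc}
Let $(p_k,A_k)$ and $(p,A)$ satisfy \eqref{eq:ext} with the same $r$ and $\kappa$. If $p_k\to p$
and $\limsup\un_{A_k}\le\un_A$ pointwise, then $\liminf\cH(p_k,A_k)\ge\cH(p,A)$.
\end{lem}
\begin{proof}
By \eqref{eq:neg}, the ball $B_\tau$ contributes at least $-C\kappa\tau^{1-s}$ to
$\cH(p_k,A_k)$. Outside $B_\tau$ we use Fatou's lemma if $p\ne0$, and the bound
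$C|p_k|\tau^{-s}$ if $p=0$. Then we let $\tau\to0$.
\end{proof}

The level set equation of \eqref{eq:law} is
\begin{equation}\label{eq:main}
u_t+b\cdot\nabla u-f|\nabla u|+\cH\big(-\nabla u,\{u(t,x+\cdot)\ge u(t,x)\}\big)=0
\quad\text{in }(0,T)\times\R^n .
\end{equation}
A \emph{test-function} is a function $\psi$ such that $\psi$, $\psi_t$, $\nabla\psi$ and $D^2\psi$
are continuous.

\begin{defi}\label{def:visc}
A bounded upper semicontinuous function $u$ on $[0,T)\times\R^n$ is a \emph{subsolution} of
\eqref{eq:main} if, at any local maximum point $(t,x)$ of $u-\psi$ with $t>0$,
\[
\psi_t+b\cdot\nabla\psi-f|\nabla\psi|+\cH\big(-\nabla\psi,\{u(t,x+\cdot)\ge u(t,x)\}\big)\le0 .
\]
A bounded lower semicontinuous function $v$ is a \emph{supersolution} if, at any local minimum
point $(t,x)$ of $v-\psi$ with $t>0$,
\[
\psi_t+b\cdot\nabla\psi-f|\nabla\psi|+\cH\big(-\nabla\psi,\{v(t,x+\cdot)>v(t,x)\}\big)\ge0 .
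\]
A \emph{solution} is a function with both properties.
\end{defi}

The set in the first inequality satisfies \eqref{eq:ext}, so the definition makes sense.
Moreover, $v$ is a supersolution if and only if $-v$ is a subsolution with $-f$ in place of $f$.
In \cite{imbert}, the set is replaced by the level set of $\psi$ inside a small ball. Letting the
radius go to zero leads to Definition~\ref{def:visc} by monotone convergence, as in
\cite[Proposition~2]{bi}.

\section{Examples}\label{sec:ex}

Assumption (B) holds for divergence-free fields which are bounded in $C^{1/2}$, whatever $s$ is.
The Kolmogorov regularity $C^{1/3}$ is enough when $s>1/3$. By Morrey's inequality, a bound in
$W^{1,q}$ with $q>2n/(1+s)$ is enough too. The next two examples show that both the divergence
bound and the curvature are needed, for every $\alpha\in(0,1)$. We set
$\delta(t)=((1-\alpha)(t_*-t)_+)^{1/(1-\alpha)}$ with $t_*>0$ small, so that
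$\delta'=-\delta^\alpha$.

\begin{exa}[No bound on the divergence]\label{ex:div}
Take $K=|z|^{-n-s}$ and $f=0$. A ball of radius $r$ has curvature $c_0r^{-s}$. Let
$b=g(|x|)x/|x|$, where $g$ has compact support in $(0,\infty)$, is smooth away from $1$, and
\[
g(r)=c_0r^{-s}-\operatorname{sgn}(r-1)|r-1|^\alpha\quad\text{for }|r-1|\le\tfrac12 .
\]
Then $b\in C^\alpha\cap W^{1,q}$ for $q<1/(1-\alpha)$, and the spheres of radii $1\pm\delta(t)$
move by \eqref{eq:law}. Thus $u=\un_{\{|x|\le1-\delta(t)\}}$ is a subsolution and
$v=\un_{\{|x|<1+\delta(t)\}}$ is a supersolution. We have $u\le v$ at $t=0$, but $u>v$ on $\Sp$
for $t\ge t_*$.
\end{exa}

\begin{exa}[No curvature]
In the plane, let $b=(-\partial_2\psi,\partial_1\psi)$, where $\psi$ is a smooth cut-off of
$x_1x_2|x|^{\alpha-1}$. This field is $C^\alpha$ and divergence-free. Its trajectories
$x_\pm(t)=(\pm\delta(t),0)$ merge at time $t_*$. The functions $\un_{\{x=x_+(t)\}}$ and
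$1-\un_{\{x=x_-(t)\}}$ violate comparison for $u_t+b\cdot\nabla u=0$.
\end{exa}

\section{Stability, and the case of Lipschitz fields}\label{sec:stab}

The results of this section follow well-known lines \cite{cil,imbert,cmp}. We prove them because
\eqref{eq:main} contains a transport term, and because we need a general form of the doubling
argument.

\begin{prop}\label{prop:stab}
(i) Let $u_k$ be uniformly bounded subsolutions for coefficients $(b_k,f_k)$ converging uniformly
to $(b,f)$. Their half-relaxed upper limit is a subsolution for $(b,f)$. The upper semicontinuous
envelope of a bounded supremum of subsolutions is a subsolution.

(ii) If $u$ is a subsolution and $v$ a supersolution, then $\un_{\{u\ge a\}}$ is a subsolution and
$\un_{\{v>a\}}$ is a supersolution, for any $a\in\R$.
\end{prop}
\begin{proof}
(i) Let $\bar u$ be the limit, or the envelope, and let $\bar u-\psi$ have a strict local maximum
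at $(t,x)$. There are functions $u_k$ of the family and maximum points $(t_k,x_k)\to(t,x)$ of
$u_k-\psi$ on a fixed neighborhood, with $u_k(t_k,x_k)\to\bar u(t,x)$. Lemma~\ref{lem:lsc} applies
to the sets $\{u_k(t_k,x_k+\cdot)\ge u_k(t_k,x_k)\}$ and gives the inequality for $\bar u$.

(ii) If $g$ is smooth and $g'>0$, then $g(u)$ is a subsolution, as one sees by composing
test-functions with $g^{-1}$. We apply (i) to $g_k(u)$, where $0<g_k<1$ and
$g_k\to\un_{[a,\infty)}$ pointwise. The case of $v$ is symmetric.
\end{proof}

Given a subsolution $u$, a supersolution $v$ and two numbers $a,a'$, we write
\[
E=\{u\ge a\},\qquad F=\{v>a'\}.
\]
A triple $(t,x,y)$ is \emph{admissible} if $x\in E_t$ and $y\notin F_t$.

\begin{lem}[Doubling of variables]\label{lem:contact}
Let $(t_0,x_0,y_0)$ be admissible, with $t_0>0$. Let $\Theta(t,x,y)$ be a test-function which
vanishes at this point and is nonnegative at all nearby admissible triples with $t\le t_0$. Put
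$p=-\nabla_x\Theta$ and $q=\nabla_y\Theta$ at $(t_0,x_0,y_0)$. Then, at time $t_0$,
\begin{multline}\label{eq:contact}
\Theta_t-b(x_0)\cdot p+b(y_0)\cdot q-f(x_0)|p|+f(y_0)|q|\\
+\cH(p,E_{t_0}-x_0)-\cH(q,F_{t_0}-y_0)\le0,
\end{multline}
and the two nonlocal terms are finite.
\end{lem}
\begin{proof}
We add $(t-t_0)^2+|x-x_0|^4+|y-y_0|^4$ to $\Theta$. We then minimize
\[
\Theta(t,x,y)+k(t-t')^2+k(t-t_0)_+^2
\]
over $(t,x)\in E$ and $(t',y)\notin F$, in a small closed neighborhood of $(t_0,x_0,t_0,y_0)$. The
minimizers converge to this point as $k\to\infty$. Freezing $(t',y)$ gives a test-function for the
subsolution $\un_E$, and freezing $(t,x)$ gives one for the supersolution $\un_F$. We subtract the
two inequalities. The terms $2k(t-t')$ cancel, and $2k(t-t_0)_+\ge0$ can be dropped. Since $E$ and
$F^c$ are closed, Lemma~\ref{lem:lsc} applies to both and yields \eqref{eq:contact}. Finally,
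\eqref{eq:neg} bounds the first nonlocal term from below and the second from above, so both are
finite.
\end{proof}

\begin{prop}\label{prop:lip}
Assume that $b$ is Lipschitz continuous in $x$, uniformly in $t$.

(i) Let $u$ be a subsolution and $v$ a supersolution with $u\le0\le v$ for $|x|\ge R_0$. If
$u(0,\cdot)\le v(0,\cdot)$, then $u\le v$.

(ii) For $u_0\in C_c^\infty(\R^n)$ there is a solution with $u(0,\cdot)=u_0$. It vanishes outside
a ball which depends only on $T$, on the support of $u_0$ and on $\sup(|b|+|f|)$.
\end{prop}
\begin{proof}
(i) Otherwise there are $a'<a$ such that $D(t)=\dist(E_t,F_t^c)$ vanishes at some time. One of
$E$, $F^c$ is bounded, so $D$ is lower semicontinuous and $D(0)>0$. Let
$d(t)=d_0e^{-\lambda t}$ with $0<d_0<D(0)$. Let $t_0>0$ be the first time at which $D\le d$, and
let $x_0,y_0$ realize $D(t_0)$.

If $D(t_0)<d(t_0)$, no nearby triple with $t<t_0$ is admissible. Then Lemma~\ref{lem:contact} with
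$\Theta=t-t_0+|x-x_0|^2+|y-y_0|^2$ gives $1\le0$. So $D(t_0)=d(t_0)$, and we may take
$\Theta=|y-x|-d(t)$, for which $p=q$. If $x+y_0-x_0\notin F_{t_0}$, then $x$ lies on the boundary
of a ball disjoint from $E_{t_0}$, so it is not a density point of $E_{t_0}$. Hence
$E_{t_0}-x_0\subset F_{t_0}-y_0$ up to a null set, and \eqref{eq:contact} gives
$\lambda\le\Lip b+\Lambda$. This is false for large $\lambda$.

(ii) By \eqref{eq:neg}, $u_0+C_0t$ is a supersolution and $u_0-C_0t$ a subsolution for large
$C_0$. Let $u_0$ be supported in $B_{R_0}$. Let $g$ be smooth and nonincreasing, equal to
$\|u_0\|_\infty$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Balls have positive curvature, so
$\bar g=g(|x|-R_0-t\sup(|b|+|f|))$ is a supersolution and $-\bar g$ is a subsolution. Put
$u^+=\min(u_0+C_0t,\bar g)$ and $u^-=\max(u_0-C_0t,-\bar g)$. The supremum $u$ of all
subsolutions lying between $u^-$ and $u^+$ is a subsolution, by Proposition~\ref{prop:stab}.

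Suppose that its lower envelope $u_*$ fails the supersolution inequality at a strict local minimum
point of $u_*-\psi$, where $u_*=\psi$. Then $u_*<u^+$ at this point. In a fixed small
neighborhood, replace $u$ by $\max(u,\psi+\eta)$. As $\eta\to0$, the set where $u$ is modified
shrinks to the point. Lemma~\ref{lem:lsc}, applied to the complements of the level sets, shows
that the new function is a subsolution for small $\eta$. This contradicts the maximality of $u$.
So $u_*$ is a supersolution, and $u=u_*$ by (i).
\end{proof}

\section{A corrected distance between fronts}\label{sec:key}

The aim of this section is a Lipschitz estimate for smooth fields which involves only the
constants of (B). We assume (B), and also that $Db$ and $D^2b$ are bounded and continuous.
Lowering $\alpha$ and doubling $\Lambda$, we may suppose that $\alpha<1-s$. Thus
\[
\beta:=\alpha+s\in(\sigma/2,1).
\]
The letters $C$ and $c$ stand for positive constants depending only on $n,s,K,\alpha,\Lambda$.

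\subsection{Flatness at a contact point}

The next lemma is purely geometric. Its hypothesis says that $G$ contains a ball of radius about
$d$ attached to each point of $A$.

\begin{lem}\label{lem:flat}
Let $A\subset\R^n$ be closed and $G\subset\R^n$ be open, with $0\in A\setminus G$. Let $d>0$, and
let $p:\R^n\to\R^n$ satisfy $\frac12\le|p(0)|\le2$ and $|p(x)-p(0)|\le|x|$. Assume that
\begin{equation}\label{eq:P}
x\in A,\quad z\ne0,\quad p(x)\cdot z+\frac3d|z|^2\le0\quad\Longrightarrow\quad x+z\in G .
\end{equation}
Put $M=\frac1d\int_{G\setminus A}K$, $N=1+M$ and $\Pi=\Pi_{p(0)}$. Then, for all $r>0$,
\begin{gather}
\big|\big((A\setminus\Pi)\cup(\Pi\setminus G)\big)\cap B_r\big|\le Cr^n\sqrt{Nr^\sigma},
\label{eq:flat1}\\
\int_{B_r}\big(|\un_\Pi-\un_A|+|\un_\Pi-\un_G|\big)K\le Cr^{-s}\sqrt{Nr^\sigma}+2dM .
\label{eq:flat2}
\end{gather}
\end{lem}
\begin{proof}
In \eqref{eq:flat1} we may assume $r\le1$. Let $S$ be the set of $\omega\in\Sp$ such that
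$\vartheta:=|\omega\cdot p(0)|\ge2r$ and the segment $(0,r]\omega$ meets
$(A\setminus\Pi)\cup(\Pi\setminus G)$. Fix $\omega\in S$. Put $h=d\vartheta/6$, and choose
$\omega'=\pm\omega$ with $\omega'\cdot p(0)<0$. By \eqref{eq:P},
\[
x+\tau\omega'\in G\quad\text{for }x\in A,\ |x|\le r,\ 0<\tau\le h .
\]
If $\omega'=-\omega$, the segment meets $A$. As $0\notin G$, its first point $r_1\omega$ in $A$
has $h<r_1\le r$, and $(r_1-h,r_1)\omega\subset G\setminus A$. If $\omega'=\omega$, the segment
meets $G^c$. As $0\in A$, its first point $r_1\omega$ in $G^c$ has $h<r_1\le r$, and again
$(r_1-h,r_1)\omega\subset G\setminus A$.

In polar coordinates, each $\omega\in S$ therefore contributes at least $chr^{-\sigma}$ to $dM$.
Thus $\int_S\vartheta\,d\omega\le CMr^\sigma$. Let $\vartheta_0=2\sqrt{Nr^\sigma}\ge2r$. The
directions with $\vartheta\le\vartheta_0$ have measure at most $C\vartheta_0$. Those of $S$ with
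$\vartheta>\vartheta_0$ have measure at most $CMr^\sigma/\vartheta_0\le C\vartheta_0$. This proves
\eqref{eq:flat1}.

Both $A\triangle\Pi$ and $G\triangle\Pi$ lie in
$(A\setminus\Pi)\cup(\Pi\setminus G)\cup(G\setminus A)$. Since $\sigma/2>s$, summing
\eqref{eq:flat1} over dyadic annuli gives \eqref{eq:flat2}.
\end{proof}

\subsection{Construction of the corrector}\label{sec:corr}

Let $w:[0,T)\times\R^n\to[0,1]$ be continuous, together with all its $x$-derivatives, and constant
outside a ball. It will be a smoothed indicator function of the set $E$. We write
\[
d\mu_t=|\nabla w(t,y)|\,dy,\qquad \nu_w=-\nabla w/|\nabla w| .
\]
We fix $\ell_1\le1$ and $\ell_0\in\{\ell_1,\ell_1/2,\ell_1/4,\dots\}$. From now on, $\ell$ ranges
over $\ell_1,\ell_1/2,\dots,\ell_0$. The constants $C$ do not depend on $w$, $\ell_0$ or $\ell_1$.

\medskip\noindent\textbf{Kernels.}
For $\nu\in\Sp$, consider the operator of order $\sigma$
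\[
\cA_\nu g(x)=-2\int_{\nu^\perp}\big(g(x+z)-g(x)-\nabla g(x)\cdot z\big)K(z)\,dz .
\]
Its symbol, for $\xi\in\nu^\perp$, is
$m(\nu,\xi)=c\int_{\Sp\cap\nu^\perp}|\xi\cdot\omega|^\sigma K(\omega)\,d\omega$. It is positive
and smooth in $(\nu,\xi)$ for $\xi\neq0$, as one sees by rotating $\nu$ and $\xi/|\xi|$ to fixed
vectors. Fix $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Set
\begin{align*}
\Phi(z,\nu)&=\frac{e^{-(z\cdot\nu)^2}}{(2\pi)^{n-1}}\int_{\nu^\perp}e^{iz\cdot\xi}\,
\theta(|\xi|)\,d\xi,\\
\Gamma(\tau,z,\nu)&=\frac{e^{-(z\cdot\nu)^2}}{(2\pi)^{n-1}}\int_{\nu^\perp}
e^{iz\cdot\xi-\tau m(\nu,\xi)}\big(\theta(|\xi|)-\theta(2|\xi|)\big)\,d\xi .
\end{align*}
The second integral is over an annulus. So every derivative of $\Gamma$ is
$O(e^{-c\tau}(1+|z|)^{-k})$ for $\tau\ge0$ and for all $k$. Inserting the factor $-i\xi/|\xi|^2$,
we also get $\Gamma=\dv\Gamma'$, where $\Gamma'$ is orthogonal to $\nu$ and obeys the same bounds.

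We put $\Phi_\ell=\ell^{1-n}\Phi(z/\ell,\nu)$ and
$\Gamma_\ell(\tau)=\ell^{1-n}\Gamma(\tau/\ell^\sigma,z/\ell,\nu)$. Then
\begin{equation}\label{eq:kernels}
(\partial_\tau+\cA_\nu)\Gamma_\ell=0,\qquad\int_{\nu^\perp}\Phi_\ell=1,\qquad
\Phi_\ell-\Phi_{2\ell}=\Gamma_\ell(0)+R_\ell .
\end{equation}
Here $R_\ell=\ell^{1-n}R(z/\ell)$, and $R$ is the product of
$e^{-(z\cdot\nu)^2}-e^{-(z\cdot\nu)^2/4}$ with a Schwartz function of the projection of $z$ on
$\nu^\perp$. In particular, $R$ and $\nabla R$ vanish on $\nu^\perp$.

\medskip\noindent\textbf{Sources.}
For a field $\tilde b$ and a vector $U$, set
\[
J[\tilde b,U]=(U\cdot\nabla w)\dv\tilde b-\nabla w\cdot(D\tilde b\,U),\qquad
Y[\tilde b,U]=(U\cdot\nabla w)\,\tilde b-(\tilde b\cdot\nabla w)\,U .
\]
If $U$ is constant, then $J[\tilde b,U]=\dv Y[\tilde b,U]$. This identity is the form in which we
use the tangential divergence.

Let $b_\ell=b*\rho_\ell$, so that $|b-b_\ell|+\ell|Db_\ell|\le C\ell^\alpha$. Given a field $U$,
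we attach to each point $(t,y)$ an operator acting on kernels $k=k(z)$:
\[
\cL^U_\ell(t,y)k=J[b_\ell,U](t,y)\,k+Y[b-b_\ell,U](t,y)\cdot\nabla k .
\]
We also put $\cS_\ell[k,U](t,x)=\int(\cL_\ell^U(t,y)k)(x-y)\,dy$. Then
\begin{gather}
|\cL^U_\ell(t,y)k|\le C\ell^{\alpha-1}\,|U(t,y)|\,|\nabla w(t,y)|\,\big(|k|+\ell|\nabla k|\big),
\label{eq:Lbound}\\
\cS_\ell[k,U]=k*J[b,U]\quad\text{if $U$ is constant}.\label{eq:stokes}
\end{gather}
Nothing bounds the area of the front, so we truncate it. Let $\omega_{n-1}$ be the volume of the
unit ball of $\R^{n-1}$, and
\[
\zeta_\ell(t,y)=\min\Big\{1,\frac{\omega_{n-1}\ell^{n-1}}{\mu_t(B_\ell(y))}\Big\}.
\]
Since $B_{\ell/2}(x)\subset B_\ell(y)$ for $y\in B_{\ell/2}(x)$, we have
\begin{equation}\label{eq:mass}
\int_{B_{\ell/2}(x)}\zeta_\ell\,d\mu_t\le\omega_{n-1}\ell^{n-1}\quad\text{for all }t,x .
\end{equation}

\medskip\noindent\textbf{Velocities.}
The sources have to travel with the front. Put $K^\ell(z)=(1-\theta(|z|/\ell))K(z)$ and
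$P_\ell(z)=\ell^{1-n}(1+|z|/\ell)^{-2n-4}$. Define
\begin{gather*}
H_\ell(t,y)=\int(1-2w(t,y+z))K^\ell(z)\,dz,\qquad
h_\ell(t,y)=\frac{\int P_\ell(y-y')H_\ell(t,y')\,d\mu_t(y')}{\ell+\int P_\ell(y-y')\,d\mu_t(y')},\\
\mathbf v_\ell(t,y,\nu)=b(t,y)+\big(f(t,y)-h_\ell(t,y)\big)\nu .
\end{gather*}
These functions are continuous, and
$|H_\ell|+\ell|\nabla H_\ell|+|h_\ell|+|\mathbf v_\ell|\le C\ell^{-s}$.

\medskip\noindent\textbf{The corrector.}
For a bounded continuous field $U$ on the set $\{\nabla w\ne0\}$, let
\[
\chi_\ell(t,x,\nu)=\int_0^t\!\!\int\big(\cL_\ell^{\zeta_\ell U}(\tau,y)\,\Gamma_\ell(t-\tau)\big)
\Big(x-y-\int_\tau^t\mathbf v_\ell(\tau',y,\nu)\,d\tau'\Big)\,dy\,d\tau .
\]
We extend $\chi_\ell$ as a positively $1$-homogeneous function of its last variable $p$, and we set
\[
\phi(t,x,p)=|p|+\sum_\ell\chi_\ell(t,x,p),\qquad V_\ell=\nabla_p\chi_\ell,\qquad V=\nabla_p\phi .
\]

\begin{prop}\label{prop:corr}
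If $\ell_1\le c$, there is a field $U$ with $|U|\le2$ and $U(t,y)=V(t,y,\nu_w(t,y))$. For this
field, $\chi_\ell$ and its derivatives in $(x,\nu)$ are $C^1$ in $t$, and the following holds for
$\nu,\nu'\in\Sp$.

(i) $|D_x^iD_\nu^j\chi_\ell|\le C_{ij}\ell^{\beta-i}$. Moreover $\chi_\ell=\dv X_\ell$, with
$X_\ell\cdot\nu=0$ and $|D_x^iX_\ell|\le C_i\ell^{\beta+1-i}$.

(ii) $\phi(0,x,p)=|p|$, $\frac12\le\phi(t,x,\nu)\le\frac32$, and $\phi-\frac12|p|$ is convex in
$p$. Furthermore $|V|\le2$ and
$|V(t,x,\nu)-V(t,y,\nu')|\le C(|x-y|^\beta+|\nu-\nu'|)$.

(iii) Fix $(t,x,\nu)$. Let $\mathbf v\in\R^n$ satisfy
$|\mathbf v-\mathbf v_\ell(t,y,\nu)|\le\eta(1+|x-y|/\ell)^{4n+8}$ for all $y$. Then, at this point,
\[
\big|(\partial_t+\cA_\nu+\mathbf v\cdot\nabla)\chi_\ell-\cS_\ell[\Gamma_\ell(0),\zeta_\ell U]\big|
\le C\ell^{\beta-1}\eta .
\]
\end{prop}
\begin{proof}
Put $\tau_*=(t-\tau)/\ell^\sigma$. The shift $\int_\tau^t\mathbf v_\ell$ and its $\nu$-derivatives
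are at most $C\ell\tau_*$. Powers of $\tau_*$ are absorbed by the exponential decay of $\Gamma$.
So, by \eqref{eq:Lbound}, $D_x^iD_\nu^j$ of the integrand is bounded, for every $k$, by
\begin{equation}\label{eq:integrand}
C_{ijk}\|U\|_\infty\,\ell^{\alpha-1-i}e^{-c\tau_*}\,\ell^{1-n}(1+|x-y|/\ell)^{-k}\,
\zeta_\ell|\nabla w|(\tau,y).
\end{equation}
We integrate, using \eqref{eq:mass} and $\alpha-1+\sigma=\beta$. This gives the first bound of
(i), with an extra factor $\|U\|_\infty$. The field $X_\ell$ is obtained by replacing $\Gamma$
with $\ell\Gamma'$.

The map $U\mapsto V(\cdot,\cdot,\nu_w)$ is affine. It sends $0$ to $\nu_w$, and its linear part
has norm at most $C\ell_1^\beta\le\frac12$. It therefore has a fixed point with $|U|\le2$. This
completes (i).

The bounds in (ii) follow from (i) for small $\ell_1$. For the last one, note that
$\sum_\ell\min(\ell^\beta,\ell^{\beta-1}r)\le Cr^\beta$.

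For (iii), we differentiate in $t$ and use the heat equation in \eqref{eq:kernels}. The upper
limit of the integral produces $\cS_\ell[\Gamma_\ell(0),\zeta_\ell U]$. What remains is the
integral of $\mathbf v-\mathbf v_\ell(t,y,\nu)$ against the $x$-gradient of the integrand. We
estimate it by \eqref{eq:integrand} with $i=1$.
\end{proof}

\subsection{Statement and proof of the main estimate}

\begin{lem}[Uniform Lipschitz estimate]\label{lem:key}
There is $\lambda>0$, depending only on $n,s,K,\alpha,\Lambda$, such that the solution $u$ given by
Proposition~\ref{prop:lip} satisfies
\[
\Lip u(t,\cdot)\le2e^{\lambda t}\Lip u_0\quad\text{for }0\le t<T .
\]
\end{lem}

\begin{proof}
The parameters are chosen in the following order. First, $\ell_1$ is so small that
$C\ell_1^\beta\le\frac12$ for the finitely many constants $C$ for which this is needed. Next,
$\ell_0$ is so small that $|Db|+|D^2b|\le\ell_0^{\alpha-1}$. We denote by $C_*$ constants which
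may depend on $\ell_0$, in addition to $n,s,K,\alpha,\Lambda$. By Proposition~\ref{prop:corr}, the
$x$-derivatives of $V$ of order at most two are bounded by $C_*$, whatever $w$ is. Finally,
$\eps\le\ell_0/4$ is so small that
\begin{equation}\label{eq:eps}
C_*\eps\le\ell_0^\sigma
\end{equation}
for the finitely many constants $C_*$ which appear below.

Let $L_0=\Lip u_0>0$, and take two levels with $0<a-a'\le L_0\eps^3$. Put $E=\{u\ge a\}$ and
$F=\{u>a'\}$. Let $\varpi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,a']$ and to $1$ on
$[a,\infty)$. We build the corrector with $w=\rho_\eps*\varpi(u)$, and we define
\[
\|z\|_{t,x}=\max_{e\in\Sp}\frac{z\cdot e}{\phi(t,x,e)},\qquad\text{so that}\quad
\tfrac23|z|\le\|z\|_{t,x}\le2|z| .
\]
We claim that, for a suitable $\lambda$,
\begin{equation}\label{eq:claim}
e^{\lambda t}\|y-x\|_{t,x}\ge(a-a')/L_0\quad\text{for all admissible }(t,x,y).
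\end{equation}
The claim shows that $u(t,x)-u(t,y)\le2L_0e^{\lambda t}|x-y|$ whenever the left-hand side lies in
$(0,L_0\eps^3]$. Since $u$ is continuous, the lemma follows by subdividing segments.

Suppose that \eqref{eq:claim} fails at a time $T'<T$. One of $E$, $F^c$ is bounded, so the
left-hand side of \eqref{eq:claim} attains its minimum over admissible triples with $t\le T'$, at
some $(t_0,x_0,y_0)$. We have $t_0>0$, because \eqref{eq:claim} holds at $t=0$. Also
$d:=\|y_0-x_0\|_{t_0,x_0}\in(0,\eps^3]$. We are going to prove that $\lambda\le C$.

\medskip\noindent\textit{Step 1. Pairing the two fronts.}
We translate so that $x_0=0$. Let $\nu\in\Sp$ achieve the maximum which defines $d$. The function
$p\mapsto d\,\phi(t_0,0,p)-y_0\cdot p$ is nonnegative and vanishes at $\nu$. Hence
$y_0=dV(t_0,0,\nu)$.

The convexity of $\phi-\frac12|p|$ gives
\[
\big(V(t,x,\nu)-\tfrac\nu2\big)\cdot e+\tfrac12\le\phi(t,x,e)\quad\text{for all }e\in\Sp .
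\]
So $\|z\|_{t,x}<1$ in the open ball of radius $\frac12$ centered at $V(t,x,\nu)-\frac\nu2$. With
$d(t)=de^{\lambda(t_0-t)}$, it follows that
\[
\Theta(t,x,y)=\big|y-x-d(t)\big(V(t,x,\nu)-\tfrac\nu2\big)\big|-\tfrac12d(t)
\]
is nonnegative on all admissible triples with $t\le t_0$. It vanishes at $(t_0,0,y_0)$, and
Lemma~\ref{lem:contact} applies.

From now on we omit $t_0$ and $\nu$ from the arguments, and we write $E,F,\mu$ for
$E_{t_0},F_{t_0},\mu_{t_0}$. Note that $V\cdot\nu=\phi$ and $V_\ell\cdot\nu=\chi_\ell$. Put
$p(x)=\nu+d\nabla\phi(x)$. In \eqref{eq:contact} we then have
\[
p=p(0),\qquad q=\nu,\qquad\Theta_t=\lambda d\,\phi(0)-d\,\partial_t\phi(0).
\]
The map $\Psi(z)=z+dV(z)$ is a diffeomorphism of $\R^n$ with $\Psi(0)=y_0$. We set
$G=\Psi^{-1}(F)$, so that $0\in E\setminus G$.

Let us check \eqref{eq:P} for $A=E$. Take $x\in E$ and $z\neq0$, and put
$z^*=\Psi(x+z)-\Psi(x)$. Since $\Theta\ge0$ on admissible triples, $x+z\in G$ as soon as
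$|z^*+d\nu/2|<d/2$, that is $z^*\cdot\nu+|z^*|^2/d<0$. But
\[
z^*\cdot\nu+\frac{|z^*|^2}d\le p(x)\cdot z+C_*d|z|^2+\frac{2|z|^2}d
<p(x)\cdot z+\frac{3|z|^2}d .
\]
So Lemma~\ref{lem:flat} applies, and we use its notation $M$ and $N$. By \eqref{eq:P}, each point
outside $G$ is the vertex of a small cone disjoint from $E$. Hence $E\subset G$ up to a null set.

\medskip\noindent\textit{Step 2. The inequality at the contact point.}
Let $H_E=\cH(p/|p|,E)$ and $H_F=\cH(\nu,F-y_0)$. Changing variables in $H_F$, we get
\[
H_F=2\int(\un_{\tilde\Pi}-\un_G)\tilde K,\qquad
\tilde\Pi=\{z:z\cdot\nu+d(\phi(z)-\phi(0))<0\},
\]
where
\[
\tilde K=K(\Psi-y_0)\det D\Psi=K+d\,\dv\big((V-V(0))K\big)+O(C_*d^2)K .
\]
Therefore
\begin{equation}\label{eq:split}
H_E-H_F=2dM+2\int(\un_{\Pi_p}-\un_{\tilde\Pi})K-2\int(\un_{\tilde\Pi}-\un_G)(\tilde K-K).
\end{equation}

On the line $z'+\R\nu$, with $z'\in\nu^\perp$, the sets $\Pi_p$ and $\tilde\Pi$ are half-lines.
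They end at heights $g_0$ and $g_1$, with $|g_0|+|g_1|\le C_*d|z'|$. Let
$\mathcal R(z)=\phi(z)-\phi(0)-\nabla\phi(0)\cdot z$. Then
$(g_0-g_1)(1+d\,\partial_\nu\phi(0))=d\,\mathcal R(z'+g_1\nu)$, whence
\[
g_0-g_1=d\,\mathcal R(z')+O\big(C_*d^2\min(|z'|,|z'|^2)\big).
\]
On these segments, $K=(1+O(C_*d))K(z')$. We conclude that
\[
2\int(\un_{\Pi_p}-\un_{\tilde\Pi})K=-d\,\cA_\nu\phi(0)+O(C_*d^2),\qquad
\int_{\Pi_p\triangle\tilde\Pi}K\le C_*d .
\]
As $H_E$ and $H_F$ are finite, so are all the terms of \eqref{eq:split}. In particular
$M<\infty$. By \eqref{eq:flat2} with $r=1$, we have
$|H_E|+\int|\un_{\Pi_p}-\un_G|K\le CN$. So the last term of \eqref{eq:split} equals
$-2d\sum_\ell I_\ell+O(C_*d^2N)$, where
\[
I_\ell=\int(\un_{\Pi_p}-\un_G)\dv\big((V_\ell-V_\ell(0))K\big).
\]

We insert this in \eqref{eq:contact}, together with
\begin{gather*}
|p|=1+d\,\partial_\nu\phi(0)+O(C_*d^2),\qquad |f(y_0)-f(0)|\le Cd,\\
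b(y_0)-b(0)=d\,Db(0)V(0)+O(C_*d^2).
\end{gather*}
Setting $\mathbf v=b(0)+(f(0)-H_E)\nu$ and dividing by $d$, we obtain
\begin{multline}\label{eq:ineq}
\lambda\phi(0)+2M+\nu\cdot Db(0)V(0)\\
\le\sum_\ell\Big[(\partial_t+\cA_\nu+\mathbf v\cdot\nabla)\chi_\ell(0)+2I_\ell\Big]+C+C_*dN .
\end{multline}

\medskip\noindent\textit{Step 3. The measure $\mu$ is close to the area measure of $\nu^\perp$.}
We introduce
\[
\Delta_\ell=\sqrt{N\ell^\sigma}+N\ell^\sigma,\qquad
\Omega_\ell(z)=\ell^\sigma(\ell+|z|)^{-n-s}.
\]
Since $\beta>\sigma/2$, we have $\ell\le\ell^\beta\le\Delta_\ell$. A quantity bounded by
$C_*\eps N$ is called \emph{negligible}. By \eqref{eq:eps}, it is at most $N\ell_0^\sigma$, hence
at most $\Delta_\ell$ for every $\ell$.

Put $w_E=\rho_\eps*\un_E$, $w_G=\rho_\eps*\un_G$ and
$\varrho=\eps^{-n}\un_{B_\eps}*\un_{G\setminus E}$. Let $k$ be either $\rho_\eps$ or
$\eps|\nabla\rho_\eps|$. The change of variables $\Psi$ gives $|k*(\un_F-\un_G)|\le C_*d/\eps$.
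Since $\un_E\le\varpi(u)\le\un_F$, we deduce
\begin{equation}\label{eq:ww}
|w-w_E|+|w-w_G|+\eps|\nabla w-\nabla w_E|\le C\varrho+C_*d/\eps .
\end{equation}
Moreover $\int\varrho\,(\ell+|z|)^{-n-s}\le CdM$. Moving the mollifier onto $g$, we get the
following rule.
\begin{itemize}
\item[(N)] If $|g|+|\nabla g|\le C_*(1+|z|)^{-n-s}$, then the integrals of $g$ against $w-\un_E$,
$w-\un_G$ and $\un_{\Pi_p}-\un_{\Pi_\nu}$ are negligible.
\end{itemize}

We first bound the tilt $\ex=|\nabla w|+\partial_\nu w=\frac12|\nu_w-\nu|^2|\nabla w|$. For
$e=(\omega-\nu)/6$ we have $\nu\cdot e+3|e|^2=(|\omega|^2-1)/12$. Hence \eqref{eq:P} gives
$E+de\subset G$ whenever $|\omega|\le1-C_*d$. Thus $w_E(y-de)\le w_E(y)+C\varrho(y)$, and by
Taylor's formula
\[
(\nu-\omega)\cdot\nabla w_E\le C\varrho/d+Cd/\eps^2 .
\]
We take the supremum over $\omega$, and use \eqref{eq:ww} and $d\le\eps^3$. This gives
$\ex\le C\varrho/d+C_*\eps$, and so
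\begin{equation}\label{eq:tilt}
\int\Omega_\ell\,\ex\le CN\ell^\sigma .
\end{equation}

Next we bound the height. For $r\ge\ell_0$ we have
$\int_{B_r}|w-\un_{\Pi_\nu}|\le Cr^n\sqrt{Nr^\sigma}$. This is obvious if $Nr^\sigma\ge1$.
Otherwise $r\le1$. By \eqref{eq:ww}, the integral is then at most
$|(E\triangle\Pi_p)\cap B_{2r}|+C_*\eps Nr^n$, and we conclude by \eqref{eq:flat1} and
\eqref{eq:eps}. Summing over dyadic annuli, we find
\begin{equation}\label{eq:height}
\int\frac{\Omega_\ell(z)}{\ell+|z|}\,|w-\un_{\Pi_\nu}|\,dz\le C\Delta_\ell .
\end{equation}
Now we write $|\nabla w|=-\partial_\nu w+\ex$ and integrate by parts. For Lipschitz $g$,
\eqref{eq:tilt} and \eqref{eq:height} yield
\begin{equation}\label{eq:plane}
|g|+(\ell+|z|)|\nabla g|\le C\Omega_\ell\quad\Longrightarrow\quad
\Big|\int g\,d\mu-\int_{\nu^\perp}g\Big|\le C\Delta_\ell .
\end{equation}

We finally claim that
\begin{equation}\label{eq:errors}
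\int\Omega_\ell\,d\mu\le C(1+\Delta_\ell),\qquad
\int\Omega_\ell\big(\ell^\beta+|\nu_w-\nu|+1-\zeta_\ell\big)\,d\mu\le C\Delta_\ell .
\end{equation}
The first bound comes from \eqref{eq:plane}, and it takes care of the term $\ell^\beta$. Together
with \eqref{eq:tilt} and the Cauchy--Schwarz inequality, it also handles $|\nu_w-\nu|$.

For the last term, note that the integral of $-\partial_\nu w$ along any segment parallel to $\nu$
is at most $1$. So $\mu(B_\ell(y))\le\omega_{n-1}\ell^{n-1}+\int_{B_\ell(y)}\ex$, and therefore
$(1-\zeta_\ell(y))\,\mu(B_\ell(y))\le\int_{B_\ell(y)}\ex$. As in \eqref{eq:mass}, this implies
\[
\int_{B_{\ell/2}(x)}(1-\zeta_\ell)\,d\mu\le\int_{B_{2\ell}(x)}\ex\quad\text{for all }x .
\]
We cover $\R^n$ by such balls with bounded overlap, and we apply \eqref{eq:tilt}.

\medskip\noindent\textit{Step 4. The sources add up to the rough term.}
Let $V_0=V(0)$ and
\[
Q=\nu\cdot Db(0)V_0-\phi(0)\dv b(0),\qquad Q_\ell=(\Phi_\ell*J[b,V_0])(0).
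\]
We have $J[b,V_0]=\big(\nu_w\cdot Db\,V_0-(V_0\cdot\nu_w)\dv b\big)|\nabla w|$. By the choice of
$\ell_0$, the first factor differs from $Q$ at a point $y$ by at most
$C\ell_0^{\alpha-1}(|y|+|\nu_w-\nu|)$. Also $|Q|\le C\ell_0^{\alpha-1}$. Hence \eqref{eq:plane}
and \eqref{eq:errors} give
\[
|Q_{\ell_0}-Q|\le C\ell_0^{\alpha-1}\Delta_{\ell_0}.
\]
At the largest scale, \eqref{eq:stokes}, \eqref{eq:Lbound} and \eqref{eq:errors} give
$|Q_{2\ell_1}|\le C\ell_1^{\alpha-1}(1+\Delta_{\ell_1})$.

In between, by \eqref{eq:kernels} and \eqref{eq:stokes},
\[
Q_\ell-Q_{2\ell}=\cS_\ell[\Gamma_\ell(0),V_0](0)+\cS_\ell[R_\ell,V_0](0).
\]
The function $|R_\ell|+\ell|\nabla R_\ell|$ vanishes on $\nu^\perp$. So the last term is at most
$C\ell^{\alpha-1}\Delta_\ell$, by \eqref{eq:Lbound} and \eqref{eq:plane}. Moreover, the fixed point
property and Proposition~\ref{prop:corr}(ii) show that
\[
|\zeta_\ell U(y)-V_0|\le C\big(|y|^\beta+|\nu_w-\nu|+1-\zeta_\ell\big).
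\]
By \eqref{eq:Lbound} and \eqref{eq:errors}, replacing $V_0$ with $\zeta_\ell U$ in the first term
costs at most $C\ell^{\alpha-1}\Delta_\ell$. Summing over $\ell$, we obtain
\begin{equation}\label{eq:source}
\Big|\sum_\ell\cS_\ell[\Gamma_\ell(0),\zeta_\ell U](0)-Q\Big|
\le C\ell_1^{\alpha-1}+C\sum_\ell\ell^{\alpha-1}\Delta_\ell .
\end{equation}

\medskip\noindent\textit{Step 5. The sources travel with the front.}
Since $K^\ell$ is even, $H_\ell(0)=2\int(\un_{\Pi_p}-w)K^\ell$. By \eqref{eq:flat2} and (N),
\[
|H_E-H_\ell(0)|\le C\ell^{-s}\Delta_\ell .
\]
For $y\in\nu^\perp$ we have likewise $H_\ell(y)=2\int(\un_{\Pi_\nu}-w)(z)K^\ell(z-y)\,dz$, and
\[
|K^\ell(z-y)-K^\ell(z)|\le C|y|(1+|y|/\ell)^{n+2}(\ell+|z|)^{-n-s-1}.
\]
So \eqref{eq:height} gives $|H_\ell(y)-H_\ell(0)|\le C\ell^{-s}\Delta_\ell(1+|y|/\ell)^{n+3}$ on
$\nu^\perp$. We apply \eqref{eq:plane} to $g=\ell^sP_\ell|H_\ell-H_\ell(0)|$ and to $g=P_\ell$,
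and we find
\[
\int P_\ell\,|H_\ell-H_\ell(0)|\,d\mu\le C\ell^{-s}\Delta_\ell,\qquad
\int P_\ell\,d\mu\ge c-C\Delta_\ell .
\]
The ratio $P_\ell(y-y')/P_\ell(y')$ and its inverse are at most $(1+|y|/\ell)^{2n+4}$. If
$\Delta_\ell$ is less than a small constant, the definition of $h_\ell$ and the bound
$\ell\le\Delta_\ell$ therefore give
\[
|h_\ell(y)-H_\ell(0)|\le C\ell^{-s}\Delta_\ell(1+|y|/\ell)^{4n+8}.
\]
Otherwise this inequality is trivial, since $|h_\ell|+|H_\ell|\le C\ell^{-s}$. Finally,
$|b(y)-b(0)|+|f(y)-f(0)|\le C|y|^\alpha$ and $\ell^\alpha\le\ell^{-s}\Delta_\ell$. So
Proposition~\ref{prop:corr}(iii) applies with $\eta=C\ell^{-s}\Delta_\ell$, and
\begin{equation}\label{eq:transport}
\big|(\partial_t+\cA_\nu+\mathbf v\cdot\nabla)\chi_\ell(0)
-\cS_\ell[\Gamma_\ell(0),\zeta_\ell U](0)\big|\le C\ell^{\alpha-1}\Delta_\ell .
\end{equation}

\medskip\noindent\textit{Step 6. The terms $I_\ell$.}
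We split $K=(K-K^\ell)+K^\ell$ in the definition of $I_\ell$. For the first part,
\[
\big|\dv\big((V_\ell-V_\ell(0))(K-K^\ell)\big)\big|\le C\ell^{\beta-1}K\un_{B_{2\ell}} .
\]
By \eqref{eq:flat2}, its contribution is at most $C\ell^{\alpha-1}\Delta_\ell$.

For the second part, let $Z=(V_\ell-V_\ell(0))K^\ell$. By (N), we may replace
$\un_{\Pi_p}-\un_G$ with $\un_{\Pi_\nu}-w$, up to a negligible error. Let $Z^\perp$ be the
projection of $Z$ on $\nu^\perp$. Since $V_\ell\cdot\nu=\chi_\ell=\dv X_\ell$, we can write
$\dv Z=\dv Z'-g$ with
\[
Z'=Z^\perp+\partial_\nu(X_\ell K^\ell),\qquad
g=\partial_\nu\big(X_\ell\cdot\nabla K^\ell+\chi_\ell(0)K^\ell\big).
\]
By Proposition~\ref{prop:corr}(i), we have $Z'\cdot\nu=0$ and
$|Z'|+(\ell+|z|)|g|\le C\ell^{\alpha-1}\Omega_\ell$. The term $g$ is controlled by
\eqref{eq:height}. As $Z'$ is orthogonal to $\nu$,
\[
\int(\un_{\Pi_\nu}-w)\dv Z'=\int Z'\cdot\nabla w=-\int Z'\cdot(\nu_w-\nu)\,d\mu,
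\]
which is controlled by \eqref{eq:errors}. Hence
\begin{equation}\label{eq:I}
|I_\ell|\le C\ell^{\alpha-1}\Delta_\ell .
\end{equation}

\medskip\noindent\textit{Step 7. Conclusion.}
We insert \eqref{eq:source}, \eqref{eq:transport} and \eqref{eq:I} in \eqref{eq:ineq}. The term
$\nu\cdot Db(0)V(0)$ cancels, and we are left with
\[
\lambda\phi(0)+2M\le-\phi(0)\dv b(0)+C\ell_1^{\alpha-1}+C\sum_\ell\ell^{\alpha-1}\Delta_\ell .
\]
Because $\alpha>(1-s)/2$,
\begin{equation}\label{eq:sum}
\sum_\ell\ell^{\alpha-1}\Delta_\ell=\sqrt N\sum_\ell\ell^{\alpha-\frac{1-s}2}+N\sum_\ell\ell^\beta
\le C\sqrt N+C\ell_1^\beta N .
\end{equation}
Using $\dv b\ge-\Lambda$, $\frac12\le\phi(0)\le\frac32$ and the choice of $\ell_1$, we get
\[
\tfrac12\lambda+2M\le C\ell_1^{\alpha-1}+C\sqrt{1+M}+(1+M).
\]
The number $\ell_1$ depends only on $n,s,K,\alpha,\Lambda$. So $\lambda$ is bounded in terms of
these data, and \eqref{eq:claim} holds for every larger $\lambda$.
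\end{proof}

\section{Application to the comparison principle}\label{sec:comp}

\subsection{Comparison and well-posedness}

We now assume only (K), (F) and (B). The constant $\lambda$ is that of Lemma~\ref{lem:key}.

\begin{thm}\label{thm:comp}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq:main}, with $u\le0\le v$ for
$|x|\ge R_0$. If $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$ in $[0,T)\times\R^n$.
\end{thm}
\begin{proof}
There is a continuous function between the semicontinuous functions $u(0,\cdot)$ and
$v(0,\cdot)$. We multiply it by a cut-off equal to $1$ on $B_{R_0}$, and we mollify. Given
$\eta_0>0$, this produces $u_0\in C_c^\infty(\R^n)$ with
$u(0,\cdot)-\eta_0\le u_0\le v(0,\cdot)+\eta_0$.

The field $b^\delta=b*\rho_\delta$ is smooth in $x$ and satisfies (B) with the same constants.
Also $|b-b^\delta|\le\eta:=\Lambda\delta^\alpha$. Let $u^\delta$ be the solution with coefficients
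$(b^\delta,f)$ and initial datum $u_0$. By Lemma~\ref{lem:key}, it is Lipschitz continuous in $x$
with constant $L=2e^{\lambda T}\Lip u_0$, which does not depend on $\delta$.

Test-functions touching $u^\delta$ have gradient at most $L$. So $u^\delta+\eta_0+L\eta t$ is a
supersolution for the coefficients $(b^\delta,f+\eta)$. On the other hand, $u$ is a subsolution for
these same coefficients, because $|b-b^\delta|\le\eta$. They are Lipschitz continuous, and
Proposition~\ref{prop:lip} gives $u\le u^\delta+\eta_0+L\eta t$. In the same way, using $f-\eta$,
we get $v\ge u^\delta-\eta_0-L\eta t$. Hence
\[
u-v\le2\eta_0+2L\Lambda\delta^\alpha T .
\]
We let $\delta\to0$ and then $\eta_0\to0$.
\end{proof}

\begin{thm}\label{thm:wp}
For every $u_0\in C_c(\R^n)$, equation \eqref{eq:main} has a unique solution $u$ with bounded
support such that $u(0,\cdot)=u_0$. If $u_0$ is Lipschitz continuous, then
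\[
\Lip u(t,\cdot)\le2e^{\lambda t}\Lip u_0 .
\]
In this case, let $\tilde b$ be any bounded continuous field, and let $\tilde u$ be any solution
with bounded support for the coefficients $(\tilde b,f)$ and the datum $u_0$. Then
\[
\|u-\tilde u\|_\infty\le2Te^{\lambda T}\Lip(u_0)\,\|b-\tilde b\|_\infty .
\]
\end{thm}
\begin{proof}
Uniqueness follows from Theorem~\ref{thm:comp}. If $u_0$ is smooth, the argument above gives
$\|u^\delta-u^{\delta'}\|_\infty\le LT\|b^\delta-b^{\delta'}\|_\infty$. So the functions
$u^\delta$ converge uniformly, and their supports lie in a fixed ball. The limit is a solution by
Proposition~\ref{prop:stab}, and it inherits the estimate of Lemma~\ref{lem:key}.

For general $u_0$, we mollify the datum, which does not increase its Lipschitz constant. By
Theorem~\ref{thm:comp}, two solutions differ by no more than their data do, so we can pass to the
limit again.

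Finally, put $\eta=\|b-\tilde b\|_\infty$ and $L=2e^{\lambda T}\Lip u_0$. We compare $\tilde u$
with $u\pm L\eta t$, using Theorem~\ref{thm:comp} for the coefficients $(b,f\pm\eta)$.
\end{proof}

\begin{cor}[Avoidance]\label{cor:avoid}
Let $u$ be a subsolution and $v$ a supersolution. Put $E=\{u\ge a\}$ and $F=\{v>a'\}$, and assume
that $E$ is bounded. Then
\[
\dist(E_t,F_t^c)\ge\tfrac12e^{-\lambda t}\dist(E_0,F_0^c)\quad\text{for }0\le t<T .
\]
\end{cor}
\begin{proof}
Let $0<d_0<\dist(E_0,F_0^c)$, and let $\hat u$ be the solution with initial datum
$(1-\dist(\cdot,E_0)/d_0)_+$. By Proposition~\ref{prop:stab} and Theorem~\ref{thm:comp}, we have
$\un_E\le\hat u\le\un_F$. By Theorem~\ref{thm:wp}, $\Lip\hat u(t,\cdot)\le2e^{\lambda t}/d_0$.
\end{proof}

In particular, for $a>0$ the sets $\{u(t,\cdot)\ge a\}$ of Theorem~\ref{thm:wp} depend only on the
compact set $\{u_0\ge a\}$, and not on the function $u_0$ which represents it. The level set flow
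of \eqref{eq:law} is thus well defined.

\subsection{On the role of the assumptions}

The bound on $\dv b$ is one-sided, and it is used only in Step~7. Example~\ref{ex:div} shows that
it cannot be replaced by $\dv b\in L^q$ for any finite $q$, however close $\alpha$ is to $1$.

The condition $\alpha>(1-s)/2$ makes the first sum in \eqref{eq:sum} converge. It also has a
formal interpretation. A field of class $C^\alpha$ makes the normal of a front oscillate by about
$\ell^{\alpha+s}$ at scale $\ell$. The quantity $M$ then has size
$\sum_\ell\ell^{2(\alpha+s)-\sigma}$, which stays bounded as $\ell_0\to0$ exactly when
$\alpha>(1-s)/2$. Below this value one should not expect $M$ to remain bounded as the
regularization is removed, and the errors in Steps 4 to 6 would have to be cancelled rather than
estimated. We have no counterexample in this range, and we do not claim that the exponent is
optimal.

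\begin{thebibliography}{99}\small

\bibitem{bi} G. Barles and C. Imbert, Second-order elliptic integro-differential equations:
viscosity solutions' theory revisited, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25
(2008).

\bibitem{caff} L. Caffarelli, A Harnack inequality approach to the regularity of free boundaries.
Part I, \emph{Rev. Mat. Iberoamericana} 3 (1987).

\bibitem{cs} L. Caffarelli and P. E. Souganidis, Convergence of nonlocal threshold dynamics
approximations to front propagation, \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{cmp} A. Chambolle, M. Morini and M. Ponsiglione, Nonlocal curvature flows,
\emph{Arch. Ration. Mech. Anal.} 218 (2015).

\bibitem{cnr} A. Chambolle, M. Novaga and B. Ruffini, Some results on anisotropic fractional mean
curvature flows, \emph{Interfaces Free Bound.} 19 (2017).

\bibitem{csv} E. Cinti, J. Serra and E. Valdinoci, Quantitative flatness results and
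$BV$-estimates for stable nonlocal minimal surfaces, \emph{J. Differential Geom.} 112 (2019).

\bibitem{cil} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of
second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{dg} D. De Gennaro, Variational nonlinear and nonlocal curvature flows, arXiv:2506.05951.

\bibitem{dl} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and
Sobolev spaces, \emph{Invent. Math.} 98 (1989).

\bibitem{evans} L. C. Evans, The perturbed test function method for viscosity solutions of
nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989).

\bibitem{ggis} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, Comparison principle and convexity
preserving properties for singular degenerate parabolic equations on unbounded domains,
\emph{Indiana Univ. Math. J.} 40 (1991).

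\bibitem{imbert} C. Imbert, Level set approach for fractional mean curvature flows,
\emph{Interfaces Free Bound.} 11 (2009).

\bibitem{lst} C. Liu, N. Sato and Y. Tonegawa, On the existence of mean curvature flow with
transport term, \emph{Interfaces Free Bound.} 12 (2010).

\bibitem{silvestre} L. Silvestre, On the differentiability of the solution to an equation with
drift and fractional diffusion, \emph{Indiana Univ. Math. J.} 61 (2012).

\bibitem{slepcev} D. Slep\v cev, Approximation schemes for propagation of fronts with nonlocal
velocities and Neumann boundary conditions, \emph{Nonlinear Anal.} 52 (2003).

\bibitem{takasao} K. Takasao, Gradient estimates and existence of mean curvature flow with
transport term, \emph{Differential Integral Equations} 26 (2013).

\bibitem{tt} K. Takasao and Y. Tonegawa, Existence and regularity of mean curvature flow with
transport term in higher dimensions, \emph{Math. Ann.} 364 (2016).

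\bibitem{zvonkin} A. K. Zvonkin, A transformation of the phase space of a diffusion process that
removes the drift, \emph{Math. USSR-Sb.} 22 (1974).

\end{thebibliography}

\end{document}
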